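\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\concat}{{}^\frown}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Es}{\mathfrak{E}_s}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
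\newcommand{\Meet}{{\textstyle\prod}}

\begin{document}

\title{On the two-quantifier theory of the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the $\forall\exists$-theory of the Medvedev lattice, in the
language of lattices, is undecidable. Hence no algorithm decides whether
every embedding of a given finite distributive lattice extends to one of
finitely many given larger ones. The same holds for the Muchnik lattice,
the Weihrauch lattice, and the lattice of Medvedev degrees of $\Pi^0_1$
classes. In all four cases the number of quantifiers is the least
possible. For the $\Pi^0_1$ classes we also obtain the exact level at which
the theory of the partial order becomes undecidable. Finally we show that
the $\forall\exists$-theory of the Muchnik lattice is $\Pi^1_1$-hard.
\end{abstract}

\section{Introduction}\label{intro}

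The algebraic study of the Medvedev lattice $\M$ has largely been concerned
with two questions: which configurations occur in $\M$, and what can be
added to a configuration that occurs. Sorbi~\cite{Sorbi1990} determined the
countable lattices that embed into $\M$, Dyment~\cite{Dyment} described the
empty intervals, and Terwijn~\cite{Terwijn} showed that the finite intervals
are precisely the finite Boolean algebras. For finite configurations the
first question amounts to the existential theory of $\M$, and the second to
its $\forall\exists$-theory. We show that the second question has no
algorithmic answer.

We recall the definitions. Subsets of $\omega^\omega$ are called
\emph{mass problems}. We write $\A\leq_M\B$ if a single partial computable
functional maps every element of $\B$ to an element of $\A$, and
$\A\leq_w\B$ if every element of $\B$ computes an element of $\A$. The
resulting degree structures are the Medvedev lattice $\M$ \cite{Medvedev}
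and the Muchnik lattice $\M_w$ \cite{Muchnik}. Both are distributive, with
join and meet given by
$$
\A+\B=\{f\oplus g: f\in\A,\ g\in\B\},\qquad
\A\times\B=0\concat\A\,\cup\,1\concat\B .
$$
The Medvedev degrees of the nonempty $\Pi^0_1$ subsets of $2^\omega$ form a
sublattice $\Es$ of $\M$. The Weihrauch lattice $\W$, which is also
distributive, will only be needed in Section~\ref{fragments}. Surveys of
mass problems are Sorbi~\cite{Sorbi} and Hinman~\cite{Hinman}.

The full theories of these structures are known. Those of $\M$ and $\M_w$
are equivalent to third-order arithmetic, by Lewis, Nies, and
Sorbi~\cite{LNS} and Shafer~\cite{Shafer1}, and so is that of $\W$, by Lempp
et al.~\cite{Lempp}. The theory of $\Es$ is equivalent to first-order
arithmetic, by Shafer~\cite{Shafer2}. These codings do not reach the
two-quantifier level. The fragments have been studied most closely for
$\Es$. As a lattice, its one-quantifier theory is decidable
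\cite{BinnsSimpson} and its three-quantifier theory is undecidable
\cite{Shafer2}. As a partial order, its two-quantifier theory is decidable,
by Cole and Kihara~\cite{ColeKihara}, and its four-quantifier theory is
undecidable \cite{Shafer2}. This leaves one level in each language, and we
prove that both are undecidable.

For comparison, the $\forall\exists$-theory of the Turing degrees with
order and join is decidable (Jockusch and Slaman~\cite{JockuschSlaman}).
Miller, Nies, and Shore~\cite{MNS} proved undecidability when a symbol for
the meet is added as well, using that finitely many degrees can then
generate an infinite structure. This is impossible in a distributive
lattice. Indeed, local finiteness makes the set of $\forall\exists$-sentences
true in all distributive lattices decidable. So our proofs have to rely on
specific properties of the reducibilities.

We reduce from domino problems, representing a cell of the grid by the join
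of a row and a column. Grids arising from a semilattice operation were used
by Knudstorp~\cite{Knudstorp}. Almeida and Knudstorp~\cite{AK} and
Pawlowski~\cite{Pawlowski} recently used tilings to prove the
undecidability of Medvedev's logic of finite problems, which concerns a
different semantics. The difficulty in our setting is that the rows cannot
be named, since there are unboundedly many of them, and the sentence has no
quantifier left to assert their existence. They have to be recovered from
finitely many arbitrary mass problems that satisfy universal conditions. In
$\M$ we do this with three lemmas about uniformity, and in $\Es$ with
compactness.

For computability theory we refer to Odifreddi~\cite{Odifreddi}. We let
$\Phi_0,\Phi_1,\ldots$ list the partial computable functionals, write
$\Meet$ for finite meets, and put $C(f)=\{g: f\leq_T g\}$. We say that $f$
\emph{solves} $\A$ if $f$ computes an element of $\A$. This is equivalent to
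$\A\leq_M\{f\}$ and to $\A\leq_w\{f\}$. A function that solves $\A\times\B$
solves $\A$ or $\B$. We do not distinguish between a degree and a chosen
representative. The language of lattices is $\{\leq,+,\times\}$.

\section{Tilings in a lattice}\label{tilings}

A \emph{domino system} is a triple $D=(K,H_0,H_1)$, where $K$ is a finite
nonempty set and $H_0,H_1\subseteq K^2$. A \emph{tiling} is a map
$\tau:\omega^2\to K$ such that for all $n$ and $m$,
$$
(\tau(n,m),\tau(n+1,m))\in H_0\quad\mbox{and}\quad
(\tau(n,m),\tau(n,m+1))\in H_1 .
$$
It is \emph{periodic} if it has a period $p>0$ in both arguments. We will use
the following classical results.

\begin{theorem}\label{domino}\mbox{}
\begin{enumerate}
\item[\rm(i)] {\rm (Berger~\cite{Berger})} It is undecidable whether $D$ has
a tiling.
\item[\rm(ii)] {\rm (Gurevich and Koryakov~\cite{GK})} It is undecidable
whether $D$ has a periodic tiling.
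\item[\rm(iii)] {\rm (Harel~\cite{Harel})} The set of pairs $(D,k_0)$ such
that $D$ has a tiling with $\tau(n,0)=k_0$ for infinitely many $n$ is
$\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

All our sentences have a common part, which we now describe. Fix $D$. There
are two \emph{axes} $\alpha\in\{0,1\}$. The subscripts $i$ and $j$ range over
$\mathbb{Z}/3\mathbb{Z}$, and $n\equiv i$ means congruence modulo~3. The
common part has parameters
$$
\A^\alpha_i,\quad \E^\alpha_i,\quad \N^\alpha_i,\quad \T^k_{ij}\qquad(k\in K).
$$
One should think of $\A^\alpha_i$ as the meet of the positions $n\equiv i$ on
axis $\alpha$. The join of two positions is above $\E_i$ if they are
consecutive and above $\N_i$ if they are not, and the join of positions on
different axes is above $\T^k_{ij}$ if the corresponding cell carries
tile~$k$. Here and below, a statement from which the superscript $\alpha$ is
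omitted is meant for both axes.

We also suppose that for each axis and each $i$ we are given an existential
formula ``$\X$ is \emph{$i$-large}'', whose intended meaning is that $\X$ is
below some position $n\equiv i$. This formula will depend on the lattice.
The following conditions are imposed for all $i$ and~$j$.

\begin{enumerate}
\item[(G1)] $\E_i\times\N_i\leq\A_i+\A_{i+1}$.
\item[(G2)] $\Meet_{k\in K}\T^k_{ij}\leq\A^0_i+\A^1_j$.
\item[(G3)] If $(k,l)\notin H_0$, there are no $\X$, $\X'$, $\Y$ such that
$\X$ is $i$-large and $\X'$ is $(i+1)$-large on axis 0, $\Y$ is $j$-large on
axis 1, and
$$\E^0_i\leq\X+\X',\qquad \T^k_{ij}\leq\X+\Y,\qquad \T^l_{i+1,j}\leq\X'+\Y.$$
\item[(G4)] If $(k,l)\notin H_1$, there are no $\X$, $\Y$, $\Y'$ such that
$\X$ is $i$-large on axis 0, $\Y$ is $j$-large and $\Y'$ is $(j+1)$-large on
axis 1, and
$$\E^1_j\leq\Y+\Y',\qquad \T^k_{ij}\leq\X+\Y,\qquad \T^l_{i,j+1}\leq\X+\Y'.$$
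\end{enumerate}

\noindent
These are universal conditions on the parameters. A \emph{path} on an axis
is a sequence $\X_0,\X_1,\ldots$ such that $\X_n$ is $n$-large and
$\E_n\leq\X_n+\X_{n+1}$ for all $n$, where the subscripts of parameters are
read modulo~3. The next lemma is immediate from the definitions.

\begin{lemma}\label{read}
Assume {\rm(G3)} and {\rm(G4)}, and let $(\X^0_n)$ and $(\X^1_m)$ be paths
on the two axes. If $\tau:\omega^2\to K$ satisfies
$\T^{\tau(n,m)}_{nm}\leq\X^0_n+\X^1_m$ for all $n$ and $m$, then $\tau$ is a
tiling.
\end{lemma}

In the other direction we have the following criterion. The index set $I$
is either $\omega$, or $\mathbb{Z}/p\mathbb{Z}$ where $p$ is a period of
$\tau$ divisible by~3.

\begin{lemma}\label{verify}
Let $\tau$ be a tiling and let $\G^\alpha_n$, $n\in I$, be elements such that
\begin{enumerate}
\item[\rm(a)] every $i$-large element is below $\G_n$ for some $n\equiv i$,
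\item[\rm(b)] if $n\equiv i$, $m\equiv i+1$, and $\E_i\leq\G_n+\G_m$, then
$m=n+1$,
\item[\rm(c)] if $n\equiv i$, $m\equiv j$, and $\T^k_{ij}\leq\G^0_n+\G^1_m$,
then $\tau(n,m)=k$.
\end{enumerate}
Then {\rm(G3)} and {\rm(G4)} hold.
\end{lemma}
\begin{proof}
Suppose that $\X,\X',\Y$ violate (G3). By (a) they are below some $\G^0_n$,
$\G^0_{n'}$, $\G^1_m$, respectively, and the three inequalities remain true
for these elements. By (b) we have $n'=n+1$, and by (c) we have
$(k,l)=(\tau(n,m),\tau(n+1,m))\in H_0$, a contradiction. The argument for
(G4) is symmetric.
\end{proof}

\section{Three lemmas about uniformity}\label{lemmas}

In $\M$ we will look for paths that consist of singletons. The lemmas of
this section allow us to pass from one singleton to the next. Their content
lies in the case of $\M$, but we also record the easy case of $\M_w$, so
that one sentence will serve for both. Throughout the section $\leq$ is
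either $\leq_M$ or $\leq_w$.

The first lemma turns a universal condition into the existence of a point.
The idea of letting two mass problems supply indices for each other is
taken from Shafer's work on join-irreducible degrees~\cite{Shafer3}.

\begin{lemma}\label{point}
Let $\B\not\leq\X$. Suppose that for all $\Y_0,\Y_1\geq\X$ with
$\B\not\leq\Y_0$ and $\B\not\leq\Y_1$ we have $\B\not\leq\Y_0+\Y_1$. Then
some $f\in\X$ does not solve $\B$.
\end{lemma}
\begin{proof}
For $\leq_w$ the conclusion is the definition of $\B\not\leq_w\X$. For
$\leq_M$, suppose that every element of $\X$ solves $\B$. We define $c_n$,
$f_n$, and $e_n$ by recursion. Let $c_n$ be the code of the sequence
$(e_0,\ldots,e_{n-1})$. The functional
$f\mapsto\Phi_{\lfloor n/2\rfloor}(c_n\concat f)$ does not reduce $\B$ to
$\X$, so we can choose $f_n\in\X$ on which it fails to give an element
of~$\B$. Choose $e_n$ with $\Phi_{e_n}(f_n)\in\B$.

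Let $\Y_0=\{c_n\concat f_n: n\mbox{ even}\}$ and
$\Y_1=\{c_n\concat f_n: n\mbox{ odd}\}$. Both are above $\X$. Neither is
above $\B$, since $\Phi_e$ fails on the elements numbered $2e$ and $2e+1$.
Given an element of $\Y_0+\Y_1$, we can read off the lengths $m<n$ of the
two coded sequences, find $e_m$ in the longer one, and compute
$\Phi_{e_m}(f_m)$. So $\B\leq_M\Y_0+\Y_1$, contrary to the hypothesis.
\end{proof}

The second lemma is a form of a well-known property of Muchnik degrees,
cf.\ Skvortsova~\cite{Skvortsova}. The point is that $\A$ is split without
the help of~$f$.

\begin{lemma}\label{split}
If $\Y_0\times\Y_1\leq C(f)+\A$, then there are $\X_0,\X_1\subseteq\A$ such
that $\X_0\times\X_1\leq\A$ and $\Y_v\leq\{f\}+\X_v$ for $v=0,1$.
\end{lemma}
\begin{proof}
For $\leq_w$ let $\X_v=\{h\in\A: f\oplus h\mbox{ solves }\Y_v\}$. For
$\leq_M$ let $\Phi$ be the given reduction. For $h\in\A$, search for a finite
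string $\sigma$ such that $\Phi(\sigma\oplus h)(0)$ converges without asking
questions beyond $\sigma$ of its first argument. The search succeeds because
$C(f)\neq\emptyset$. Let $\sigma_h$ be the first string found and $v_h$ the
value. Since $\sigma_h\concat f\in C(f)$, we have $v_h\in\{0,1\}$ and
$$
\Phi((\sigma_h\concat f)\oplus h)\in v_h\concat\Y_{v_h}.
$$
Both $\sigma_h$ and $v_h$ are computed uniformly from $h$. So we can take
$\X_v=\{h\in\A: v_h=v\}$.
\end{proof}

To apply Lemma~\ref{split} we need reductions that work on the whole cone
$C(f)$, rather than on $f$ alone. The third lemma provides these. Its proof
is a diagonalization over finite subsets, of the kind used in
\cite{SorbiTerwijn} and \cite[Section~2]{Terwijn}.

\begin{lemma}\label{cone}
Suppose that every $\Y$ satisfies $\Y\leq\Q$ or $\OO\leq\Y$. If
$\{f\}\not\leq\Q$, then $\OO\leq C(f)$.
\end{lemma}
\begin{proof}
For $\leq_w$ take $\Y=\{f\}$ and note that $\{f\}\equiv_w C(f)$. For
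$\leq_M$, suppose that $\OO\not\leq_M C(f)$. We build
$\Y=\{c_n\concat g_n: n\in\omega\}$, with $c_0<c_1<\ldots$ and
$g_n\in C(f)$, such that $\Y\not\leq_M\Q$ and $\OO\not\leq_M\Y$.

\emph{Stage $n$.} Let $\Y_n=\{c_m\concat g_m: m<n\}$. This set is finite and
its elements compute $f$, so $\{f\}\leq_M\Y_n$. Hence $\Y_n\not\leq_M\Q$,
and there is $h_n\in\Q$ such that $\Phi_n(h_n)$ is not an element of $\Y_n$.
Choose $c_n$ larger than all earlier $c_m$, and larger than $\Phi_n(h_n)(0)$
if this is defined. Since $\OO\not\leq_M C(f)$, we can choose $g_n\in C(f)$
such that $\Phi_n(c_n\concat g_n)$ is not an element of $\OO$.

The choice of the $g_n$ ensures that $\OO\not\leq_M\Y$. Every element of
$\Y-\Y_n$ begins with a number $\geq c_n$, so $\Phi_n(h_n)$ is not an
element of $\Y$. Hence $\Y\not\leq_M\Q$, and $\Y$ contradicts the
hypothesis.
\end{proof}

\section{Tilings in $\M$}\label{main}

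We add parameters $\B^\alpha_i$, $\Q^\alpha_i$, $\OO^\alpha_i$,
$\D^\alpha_i$, and $\S^\alpha$, and define
$$
\X\mbox{ is $i$-large}\iff\B_i\not\leq\X .
$$
Let $\varphi_D$ be the sentence saying that there are parameters satisfying
(G1)--(G4) and the following conditions, for both axes, all $i$, and all
$\X$, $\Y$,~$\Z$.

\begin{enumerate}
\item[(M1)] $\Y\leq\Q_i$ or $\OO_i\leq\Y$.
\item[(M2)] $\D_i\times\N_i\leq\OO_i+\A_{i+1}$.
\item[(M3)] If $\X$ is $i$-large, $\Y\times\Z\leq\A_{i+1}$, and
$\N_i\leq\X+\Z$, then $\Y$ is $(i+1)$-large.
\item[(M4)] If $\X$ is $i$-large, $\Y$ and $\Z$ are $(i+1)$-large,
$\D_i\leq\X+\Y$, and $\D_i\leq\X+\Z$, then $\Y+\Z$ is $(i+1)$-large.
\item[(M5)] If $\X$ is $i$-large, $\Y$ is $(i+1)$-large, and
$\D_i\leq\X+\Y$, then $\N_i\not\leq\X+\Y$.
\item[(M6)] If $\X$ is $i$-large, then $\E_i\not\leq\X+\Q_{i+1}$.
\item[(M7)] $\S$ is $0$-large, $\A_0\leq\S$, and $\S\not\leq\Q_0$. If
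$\Y,\Z\geq\S$ are $0$-large, then so is $\Y+\Z$.
\end{enumerate}

\noindent
This is an $\exists\forall$-sentence, obtained effectively from $D$. The
parameter $\D_i$ is a weaker version of $\E_i$. It is weak enough to be
computed from a cone, as in (M2), whereas $\E_i$ is strong enough for (M6).

\begin{proposition}\label{sound}
If $\varphi_D$ holds in $\M$ or in $\M_w$, then $D$ has a tiling.
\end{proposition}
\begin{proof}
Fix parameters witnessing $\varphi_D$. On each axis we construct functions
$f_0,f_1,\ldots$ such that the singletons $\{f_n\}$ form a path and
\begin{equation}\label{inv}
\{f_n\}\mbox{ is $n$-large},\qquad \A_n\leq\{f_n\},\qquad
\{f_n\}\not\leq\Q_n .
\end{equation}
By (M7) and Lemma~\ref{point} there is $f_0\in\S$ that does not solve
$\B_0$. Since $\S\leq\{f_0\}$, the other two parts of (\ref{inv}) for $n=0$
also follow from (M7).

Suppose that $f=f_n$ satisfies (\ref{inv}). By (M1) and Lemma~\ref{cone} we
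have $\OO_n\leq C(f)$, so by (M2),
$$
\D_n\times\N_n\leq C(f)+\A_{n+1}.
$$
Lemma~\ref{split} gives $\X_0,\X_1\subseteq\A_{n+1}$ with
$$
\X_0\times\X_1\leq\A_{n+1},\qquad \D_n\leq\{f\}+\X_0,\qquad
\N_n\leq\{f\}+\X_1 .
$$
By (M3), $\X_0$ is $(n+1)$-large. Every $\Y\geq\X_0$ satisfies
$\D_n\leq\{f\}+\Y$, so by (M4) any two $(n+1)$-large elements above $\X_0$
have an $(n+1)$-large join. By Lemma~\ref{point} there is $f_{n+1}\in\X_0$
such that $\{f_{n+1}\}$ is $(n+1)$-large. Note that $f_{n+1}\in\A_{n+1}$.

The function $f\oplus f_{n+1}$ solves $\D_n$, so by (M5) it does not solve
$\N_n$. By (G1) it solves $\E_n\times\N_n$, and hence it solves $\E_n$.
Finally, if $\{f_{n+1}\}\leq\Q_{n+1}$, then
$$
\E_n\leq\{f\}+\{f_{n+1}\}\leq\{f\}+\Q_{n+1},
$$
contradicting (M6). So $f_{n+1}$ satisfies (\ref{inv}), and the construction
continues.

By (G2), for all $n$ and $m$ the function $f^0_n\oplus f^1_m$ solves
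$\T^k_{nm}$ for some $k$. Let $\tau(n,m)$ be such a $k$. By
Lemma~\ref{read}, $\tau$ is a tiling.
\end{proof}

\begin{proposition}\label{complete}
If $D$ has a tiling, then $\varphi_D$ holds in both $\M$ and $\M_w$.
\end{proposition}
\begin{proof}
Let $\tau$ be a tiling. Choose functions $g^\alpha_n$, for $\alpha\in\{0,1\}$
and $n\in\omega$, such that each of them computes $\tau$, uniformly, and none
is computable from the join of all the others. For example, join $\tau$ to
each column of a set that is 1-generic relative to~$\tau$. Put
$$
\T^k_{ij}=\{\langle n,m\rangle\concat(g^0_n\oplus g^1_m):
n\equiv i,\ m\equiv j,\ \tau(n,m)=k\}.
$$
The remaining parameters are defined for each axis separately. Let $q_n$ be
the function whose $m$-th column is $g_m$ if $m\neq n$ and
$m\not\equiv n-1$, and is zero otherwise. Let
$$
\U_n=\{f: f\not\leq_T q_n\},
$$
and let $\V_i$ be the set of functions that are not computable from any
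finite join of functions $g_m$ with $m\not\equiv i-1$. With $n$ ranging over
the numbers $\equiv i$ and $m$ over the numbers $\equiv i+1$, define
\begin{align*}
\A_i&=\{n\concat g_n: n\equiv i\},\\
\B_i&=\{f: f\not\leq_T g_n\mbox{ for all }n\},\\
\Q_i&=\{n\concat q_n: n\equiv i\},\\
\OO_i&=\V_i\times\{n\concat u: u\in\U_n\},\\
\E_i&=\{n\concat(g_n\oplus g_{n+1}): n\equiv i\},\\
\D_i&=\V_i\times\{n\concat(u\oplus g_{n+1}): u\in\U_n\},\\
\N_i&=\{\langle n,m\rangle\concat(u\oplus g_m): u\in\U_n,\ m\neq n+1\},
\end{align*}
and let $\S=\{g_0\}$.

We make two observations, valid for both reducibilities. First, $\B_i$ is
closed upwards under $\leq_T$, so $\X$ is $i$-large if and only if it has an
element outside $\B_i$. That is,
\begin{equation}\label{large}
\X\mbox{ is $i$-large}\iff\X\leq\{g_n\}\mbox{ for some }n\equiv i .
\end{equation}
Second, let $n\equiv i$ and $m\equiv i+1$. Then $g_n\oplus g_m$ does not
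solve $\V_i$, and for $n'\equiv i$ it solves $\U_{n'}$ if and only if
$n'=n$. By the independence of the $g$'s it follows that
\begin{equation}\label{pairs}
\begin{array}{l}
g_n\oplus g_m\mbox{ solves }\E_i\iff
g_n\oplus g_m\mbox{ solves }\D_i\iff m=n+1,\\[1mm]
g_n\oplus g_m\mbox{ solves }\N_i\iff m\neq n+1 .
\end{array}
\end{equation}

We now verify the conditions. It suffices to check (G1), (G2), (M1), and
(M2) for $\leq_M$, since they then follow for $\leq_w$. For (G1), read $n$
and $m$ from the input, test whether $m=n+1$, and use that $g_n\in\U_n$. The
same test gives (M2), where elements of $\V_i$ are passed on to $\D_i$. For
(G2), compute $\tau(n,m)$ from the input. Conditions (G3) and (G4) follow
from Lemma~\ref{verify} with $\G_n=\{g_n\}$, using (\ref{large}),
(\ref{pairs}), and independence.

For (M1), note that $\OO_i\leq_M\Y$ if $\Y\subseteq\V_i$, or if
$\Y\subseteq\U_n$ for some $n\equiv i$. Otherwise $\Y$ has an element $f$
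computable from $\bigoplus_{m\in F}g_m$, for some finite set $F$ of numbers
$\not\equiv i-1$, and for every $n\equiv i$ it has an element
$f_n\leq_T q_n$. Given $n\concat q_n\in\Q_i$, we compute $f$ if $n\notin F$,
and $f_n$ if $n\in F$. This requires only finitely many indices, so
$\Y\leq_M\Q_i$.

For (M3)--(M6), fix $n\equiv i$ with $\X\leq\{g_n\}$, by (\ref{large}).
In (M3), the function $g_{n+1}$ solves $\A_{i+1}$, so it solves $\Y$ or
$\Z$. It does not solve $\Z$, since otherwise $g_n\oplus g_{n+1}$ would
solve $\N_i$. So it solves $\Y$, and $\Y$ is $(i+1)$-large. If $\Y$ is
$(i+1)$-large and $\D_i\leq\X+\Y$, then $\Y\leq\{g_{n+1}\}$ by (\ref{large})
and (\ref{pairs}). This gives (M4) and (M5). For (M6), note that
$\X+\Q_{i+1}\leq\{g_n\oplus q_{n+1}\}$. The only $g_{n'}$ with $n'\equiv i$
that $g_n\oplus q_{n+1}$ computes is $g_n$, and it does not compute
$g_{n+1}$. So it does not solve $\E_i$.

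For (M7), clearly $\S$ is $0$-large and above $\A_0$, and $\S\not\leq\Q_0$
because $q_0$ does not compute $g_0$. A $0$-large element above $\S$ is
below $\{g_0\}$ by (\ref{large}) and independence, so the join of two such
elements is $0$-large.
\end{proof}

From Propositions~\ref{sound} and~\ref{complete} and
Theorem~\ref{domino}(i) we obtain the main result.

\begin{theorem}\label{Mthm}
The $\forall\exists$-theories of $\M$ and of $\M_w$ in the language of
lattices are undecidable.
\end{theorem}

\section{Tilings in the degrees of $\Pi^0_1$ classes}\label{classes}

The preceding proof does not apply to $\Es$, where neither singletons nor
cones are available. Instead we use that a reduction from a product of two
compact sets to a meet cuts the product into finitely many rectangles. This
requires another notion of largeness. In this section $\leq$ is $\leq_M$,
and
$$
\X\mbox{ is $i$-large}\iff
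\exists\Y\,(\X\times\Y\leq\A_i\ \wedge\ \Y\not\leq\A_i).
$$
Let $\psi_D$ say that there are parameters, including a new parameter $\Z$,
that satisfy (G1)--(G4) and, for both axes and all $i$,
\begin{enumerate}
\item[(P1)] $\Z\not\leq\A_i$,
\item[(P2)] $\N_i\not\leq\X+\A_{i+1}$ for every $i$-large $\X$.
\end{enumerate}
Largeness occurs only in hypotheses, so $\psi_D$ is again an
$\exists\forall$-sentence.

A \emph{separation class} is the class of all sets that contain $L$ and are
disjoint from $R$, for some disjoint c.e.\ sets $L$ and $R$. A finite join of
separation classes is again one. We need two standard facts, going back to
Cenzer and Hinman~\cite{CenzerHinman} and to Jockusch and
Soare~\cite{JockuschSoare}, and include the short proofs.

\begin{lemma}\label{sep}\mbox{}
\begin{enumerate}
\item[\rm(i)] If $\G$ is a separation class and $\X\times\Y\leq\G$, then
$\X\leq\G$ or $\Y\leq\G$.
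\item[\rm(ii)] For every $r\geq2$ there are $r$ separation classes, none of
which is below the join of the others.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some initial segment $\sigma$ of an element of $\G$ determines to which
side the reduction goes. Overwriting the first $|\sigma|$ bits by $\sigma$
maps $\G$ into itself, so $\G$ is above that side.

(ii) We use a finite injury construction. The requirement that $\Phi_e$ does
not map the join of the other classes into the $l$-th class picks a fresh
witness $w$. It waits for a string $\sigma$, consistent with the current
approximations to the other classes, such that $\Phi_e(\sigma)(w)$ converges
with value 0 or 1. It then enumerates $w$ into the side of the $l$-th pair
that makes this value wrong, and restarts all requirements of lower priority
with witnesses larger than $|\sigma|$. After it is restarted for the last
time, a requirement either waits forever or acts once, in which case
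$\sigma$ remains extendible. In both cases it is satisfied.
\end{proof}

\begin{theorem}\label{Ethm}
The sentence $\psi_D$ holds in $\Es$ if and only if $D$ has a periodic
tiling. Hence the $\forall\exists$-theory of $\Es$ in the language of
lattices is undecidable, and in fact not c.e.
\end{theorem}
\begin{proof}
(If) Let $\tau$ be a tiling with period $p$. We may assume that $p\geq6$ and
that 3 divides $p$. Take $2p$ classes $\G^\alpha_n$,
$n\in\mathbb{Z}/p\mathbb{Z}$, as in Lemma~\ref{sep}(ii), and let $\Z$ be
their join. With $n\equiv i$ and $m\equiv i+1$, put
$$
\A_i=\Meet_n\G_n,\qquad \E_i=\Meet_n(\G_n+\G_{n+1}),\qquad
\N_i=\Meet_{m\neq n+1}(\G_n+\G_m).
$$
Let $\T^k_{ij}$ be the meet of $\Z$ and all $\G^0_n+\G^1_m$ with
$n\equiv i$, $m\equiv j$, and $\tau(n,m)=k$. Then (G1) and (G2) hold by
distributivity, and (P1) holds by independence.

By Lemma~\ref{sep}, a meet of joins of generators is below a join of
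generators only if one of its terms involves no other generators. This gives
(b) and (c) of Lemma~\ref{verify}. For (a), let $\X\times\Y\leq\A_i$ and
$\Y\not\leq\A_i$. Then $\Y\not\leq\G_n$ for some $n\equiv i$, so
$\X\leq\G_n$ by Lemma~\ref{sep}(i). Thus (G3) and (G4) hold. Moreover, for
this $n$ we have $\X+\A_{i+1}\leq\G_n+\G_{n+1}$, which is not above $\N_i$.
This gives (P2).

(Only if) Fix nonempty $\Pi^0_1$ classes witnessing $\psi_D$, and fix
reductions for the finitely many inequalities in (G1) and (G2). By
compactness there is a number $\ell$ such that, for each of these
reductions, the term of the meet in which the output lies depends only on
the first $\ell$ bits of its two arguments. A \emph{piece} of $\A_i$ is a
nonempty class of the form $\{f\in\A_i:\sigma\sqsubset f\}$ with
$|\sigma|=\ell$. By the choice of $\ell$,
\begin{itemize}
\item the join of a piece of $\A_i$ and a piece of $\A_{i+1}$ is above
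$\E_i$ or above $\N_i$,
\item the join of a piece of $\A^0_i$ and a piece of $\A^1_j$ is above
$\T^k_{ij}$ for some~$k$.
\end{itemize}
The meet of all pieces of $\A_i$ is equivalent to $\A_i$. Let $P_i$ be a
minimal nonempty set of pieces with this property. Every $\X\in P_i$ is
$i$-large. This is witnessed by the meet of the other members of $P_i$, by
minimality, or by $\Z$ if there are no other members.

Let $\X\in P_i$. If $\N_i\leq\X+\X'$ for all $\X'\in P_{i+1}$, then
$\N_i\leq\X+\A_{i+1}$ by distributivity, contradicting (P2). So there is
$\X'\in P_{i+1}$ with $\E_i\leq\X+\X'$. Choosing such an $\X'$ for every
$\X$ defines a map from the disjoint union of $P_0$, $P_1$, $P_2$ to itself.
This finite map has a cycle, whose length is divisible by 3 and which passes
through $P_0$. So each axis has a periodic path $(\X^\alpha_n)$ with
$\X^\alpha_n\in P^\alpha_n$. Let $\tau(n,m)$ be the first $k$, in a fixed
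ordering of $K$, with $\T^k_{nm}\leq\X^0_n+\X^1_m$. Then $\tau$ is periodic,
and it is a tiling by Lemma~\ref{read}.

The set of $D$ with a periodic tiling is c.e., and it is undecidable by
Theorem~\ref{domino}(ii). So the set of $D$ for which $\neg\psi_D$ holds in
$\Es$ is not c.e.
\end{proof}

\section{The Weihrauch lattice and extensions of embeddings}\label{fragments}

Let ${\rm id}_\X$ be the restriction of the identity on $\omega^\omega$ to
$\X$. Recall that $\bf a$ is a \emph{strong minimal cover} of $\bf b$ if
${\bf b}<{\bf a}$ and every ${\bf c}<{\bf a}$ satisfies
${\bf c}\leq{\bf b}$. We use two facts about $\W$, for which we refer to
Lempp et al.~\cite{Lempp}. First, the map $\X\mapsto{\rm id}_\X$ induces an
order-reversing isomorphism from $\M$ onto the Weihrauch degrees below the
identity. Second, the strong minimal covers in $\W$ are exactly the degrees
of the problems ${\rm id}_{\{p\}}$ with $p\in\omega^\omega$.

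\begin{theorem}\label{Wthm}
The $\forall\exists$-theory of $\W$ in the language of lattices is
undecidable.
\end{theorem}
\begin{proof}
Let $\varphi_D^*$ say that there are $\bf a$ and $\bf b$ such that $\bf a$ is
a strong minimal cover of $\bf b$ and the dual of $\varphi_D$ holds in the
sublattice of degrees $\leq{\bf a}$. This is an $\exists\forall$-sentence. By
the facts just quoted, it holds in $\W$ if and only if, for some $p$, the
sentence $\varphi_D$ holds in the sublattice of $\M$ consisting of the
degrees above $\{p\}$.

If $D$ has a tiling we can take $p$ computable, by
Proposition~\ref{complete}. For the converse, the map $\X\mapsto\{p\}+\X$
shows that this sublattice is isomorphic to the Medvedev lattice defined
with $p$-computable functionals. The proofs in Section~\ref{lemmas} and the
proof of Proposition~\ref{sound} relativize to $p$, so $D$ has a tiling.
\end{proof}

\begin{corollary}\label{cor}
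Let $\mathfrak L$ be any of $\M$, $\M_w$, $\Es$, and $\W$.
\begin{enumerate}
\item[\rm(i)] The existential theory of $\mathfrak L$ as a lattice is
decidable, and the $\forall\exists$-theory is not.
\item[\rm(ii)] It is undecidable, given a finite distributive lattice $L$
and finite distributive extensions $L_1,\ldots,L_r$ of $L$, whether every
lattice embedding of $L$ into $\mathfrak L$ extends to an embedding of
some~$L_s$.
\item[\rm(iii)] The $\forall\exists\forall$-theory of $\mathfrak L$ as a
partial order is undecidable.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Every finite distributive lattice embeds into $\mathfrak L$. For $\M$
and $\M_w$ this follows from the existence of arbitrarily large finite
Boolean intervals \cite{Terwijn}, and for $\W$ it follows from the case
of~$\M$. For $\Es$ see \cite{BinnsSimpson}. So an existential sentence holds
in $\mathfrak L$ if and only if it holds in the free distributive lattice on
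its variables or in one of its finitely many quotients. The second part is
Theorems~\ref{Mthm}, \ref{Ethm}, and~\ref{Wthm}.

(ii) Consider a sentence $\forall\bar x\,\exists\bar y\,\theta$ with $\theta$
quantifier-free. We can list the finitely many distributive lattices $L$
generated by a tuple $\bar x$, and for each of them the finitely many
extensions that are generated by adding a tuple $\bar y$ and satisfy
$\theta$. The sentence holds in $\mathfrak L$ if and only if, for each $L$,
every embedding of $L$ extends to one of the listed extensions. Now
apply~(i).

(iii) The graphs of $+$ and $\times$ are defined by universal formulas in
$\leq$. Introducing a universally quantified variable for each subterm
therefore turns an $\exists\forall$-sentence of lattices into an equivalent
$\exists\forall\exists$-sentence of partial orders.
\end{proof}

By the theorem of Cole and Kihara~\cite{ColeKihara}, part (iii) is optimal
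for $\Es$. So the theory of $\Es$ first becomes undecidable at two
quantifiers as a lattice, and at three quantifiers as a partial order.

\section{The Muchnik lattice}\label{muchnik}

In $\M_w$ every partition of a mass problem gives a decomposition of its
degree as a meet. This makes it possible to express an induction principle
by a universal condition, and so to improve Theorem~\ref{Mthm}.

\begin{theorem}\label{hard}
The $\forall\exists$-theory of $\M_w$ in the language of lattices is
$\Pi^1_1$-hard. In particular it is not arithmetical.
\end{theorem}
\begin{proof}
Let $D$ and $k_0\in K$ be given. We use the parameters of
Section~\ref{tilings}, the parameters $\B^\alpha_i$ and the notion of
largeness from Section~\ref{main}, and further parameters $\R^\alpha_i$ and
$\S$. Let $\chi$ say that there are parameters satisfying (G1)--(G4) and the
following two conditions.
\begin{enumerate}
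\item[(R1)] $\A^0_0$ is $0$-large on axis 0, $\S$ is $0$-large on axis 1,
and $\A^1_0\leq\S$. For all $i$ we have $\A_i\leq\R_i$ and
$\T^{k_0}_{i0}\leq\R^0_i+\S$.
\item[(R2)] On each axis, if $\X_0,\X_1,\X_2$ and $\Y_0,\Y_1,\Y_2$ satisfy
$$
\X_i\times\Y_i\times\B_i\leq\A_i,\qquad \X_i\times\B_i\leq\R_i,\qquad
\N_i\leq\Y_i+\X_{i+1}
$$
for all $i$, then no $\Y_i$ is $i$-large.
\end{enumerate}
By Theorem~\ref{domino}(iii) it suffices to show that the
$\exists\forall$-sentence $\chi$ holds in $\M_w$ if and only if $D$ has a
tiling with $\tau(n,0)=k_0$ for infinitely many~$n$.

Given such a tiling, take the mass problems from the proof of
Proposition~\ref{complete}, and put
$$
\S=\{g^1_0\},\qquad \R^0_i=\{g^0_n: n\equiv i,\ \tau(n,0)=k_0\},\qquad
\R^1_i=\A^1_i .
$$
Then (G1)--(G4) and (R1) hold. Suppose that the hypotheses of (R2) hold and
that $\Y_i$ is $i$-large, so that $g_n$ solves $\Y_i$ for some $n\equiv i$.
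The function $g_{n+1}$ does not solve $\B_{i+1}$, and by (\ref{pairs}) it
does not solve $\X_{i+1}$. Hence it solves $\Y_{i+1}$ and does not solve
$\R_{i+1}$. By induction, $g_m$ does not solve $\R_m$ for any $m>n$. This is
false on both axes, so (R2) holds.

Conversely, fix parameters witnessing $\chi$, and consider one axis. An
\emph{$i$-point} is a function that solves $\A_i$ but not $\B_i$, labeled
with~$i$. It is \emph{marked} if it solves $\R_i$. Draw an arrow from an
$i$-point $f$ to an $(i+1)$-point $f'$ if $f\oplus f'$ solves $\E_i$. Call a
point \emph{good} if a nonempty finite sequence of arrows leads from it to a
marked point.

Let $\X_i$ be the set of $i$-points that are marked or good, and $\Y_i$ the
set of $i$-points that are not good. The first two hypotheses of (R2) are
clear. There is no arrow from $\Y_i$ to $\X_{i+1}$, so the third follows
from (G1). By (R2) we have $\B_i\leq_w\Y_i$, which means that $\Y_i$ is
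empty. So every point is good, and every point begins an infinite sequence
of arrows that passes through infinitely many marked points.

By (R1) there is a $0$-point $f^0_0$ on axis 0, and a $0$-point
$f^1_0\in\S$ on axis~1. Let $(f^0_n)$ and $(f^1_m)$ be sequences as above
that begin with these points. Their singletons form paths. By (G2) we can
choose $\tau(n,m)$ such that $f^0_n\oplus f^1_m$ solves
$\T^{\tau(n,m)}_{nm}$, and we choose $k_0$ whenever possible. By
Lemma~\ref{read}, $\tau$ is a tiling, and by (R1) we have $\tau(n,0)=k_0$
whenever $f^0_n$ is marked.
\end{proof}

Our sentences use both lattice operations, and we do not know whether this
is necessary for $\M$ or $\M_w$. Nor do the proofs apply to the Muchnik
degrees of $\Pi^0_1$ classes, where neither the lemmas of
Section~\ref{lemmas} nor the compactness argument of Section~\ref{classes}
is available.

\begin{problem}
Are the $\forall\exists$-theories of $\M$ and $\M_w$ as partial orders
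decidable? Is the $\forall\exists$-theory of the lattice of Muchnik degrees
of nonempty $\Pi^0_1$ classes decidable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK} R. N. Almeida and S. B. Knudstorp, \emph{Medvedev logic is
undecidable}, arXiv:2609.13359, 2026.

\bibitem{Berger} R. Berger, \emph{The undecidability of the domino problem},
Mem. Amer. Math. Soc. 66 (1966).

\bibitem{BinnsSimpson} S. Binns and S. G. Simpson, \emph{Embeddings into the
Medvedev and Muchnik lattices of $\Pi^0_1$ classes}, Arch. Math. Logic 43
(2004) 399--414.

\bibitem{CenzerHinman} D. Cenzer and P. G. Hinman, \emph{Density of the
Medvedev lattice of $\Pi^0_1$ classes}, Arch. Math. Logic 42 (2003)
583--600.

\bibitem{ColeKihara} J. A. Cole and T. Kihara, \emph{The
$\forall\exists$-theory of the effectively closed Medvedev degrees is
decidable}, Arch. Math. Logic 49 (2010) 1--16.

\bibitem{Dyment} E. Z. Dyment, \emph{Certain properties of the Medvedev
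lattice}, Math. USSR Sbornik 30 (1976) 321--340.

\bibitem{GK} Yu. Sh. Gurevich and I. O. Koryakov, \emph{Remarks on Berger's
paper on the domino problem}, Siberian Math. J. 13 (1972) 319--321.

\bibitem{Harel} D. Harel, \emph{Recurring dominoes: making the highly
undecidable highly understandable}, Ann. Discrete Math. 24 (1985) 51--72.

\bibitem{Hinman} P. G. Hinman, \emph{A survey of Mu\v cnik and Medvedev
degrees}, Bull. Symbolic Logic 18 (2012) 161--229.

\bibitem{JockuschSlaman} C. G. Jockusch, Jr. and T. A. Slaman, \emph{On the
$\Sigma_2$-theory of the upper semilattice of Turing degrees}, J. Symbolic
Logic 58 (1993) 193--204.

\bibitem{JockuschSoare} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$
classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972) 33--56.

\bibitem{Knudstorp} S. B. Knudstorp, \emph{Relevant S is undecidable},
Proceedings of LICS 2024.

\bibitem{Lempp} S. Lempp, J. S. Miller, A. Pauly, M. I. Soskova, and
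M. Valenti, \emph{Minimal covers in the Weihrauch degrees},
arXiv:2311.12676.

\bibitem{LNS} A. E. M. Lewis, A. Nies, and A. Sorbi, \emph{The first order
theories of the Medvedev and Muchnik lattices}, Proceedings of CiE 2009,
Lecture Notes in Computer Science 5635, 324--331.

\bibitem{Medvedev} Yu. T. Medvedev, \emph{Degrees of difficulty of the mass
problems}, Dokl. Akad. Nauk SSSR 104 (1955) 501--504.

\bibitem{MNS} R. G. Miller, A. Nies, and R. A. Shore, \emph{The
$\forall\exists$-theory of $\mathcal R(\leq,\vee,\wedge)$ is undecidable},
Trans. Amer. Math. Soc. 356 (2004) 3025--3067.

\bibitem{Muchnik} A. A. Muchnik, \emph{On strong and weak reducibility of
algorithmic problems}, Sibirsk. Mat. Zh. 4 (1963) 1328--1341.

\bibitem{Odifreddi} P. Odifreddi, \emph{Classical recursion theory},
North-Holland, 1989.

\bibitem{Pawlowski} P. Pawlowski, \emph{Medvedev logic is not decidable. It
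is $\Pi^0_1$-complete. Who would have guessed?}, arXiv:2609.11576, 2026.

\bibitem{Shafer1} P. Shafer, \emph{Coding true arithmetic in the Medvedev
and Muchnik degrees}, J. Symbolic Logic 76 (2011) 267--288.

\bibitem{Shafer3} P. Shafer, \emph{Characterizing the join-irreducible
Medvedev degrees}, Notre Dame J. Formal Logic 52 (2011) 21--38.

\bibitem{Shafer2} P. Shafer, \emph{Coding true arithmetic in the Medvedev
degrees of $\Pi^0_1$ classes}, Ann. Pure Appl. Logic 163 (2012) 321--337.

\bibitem{Skvortsova} E. Z. Skvortsova, \emph{A faithful interpretation of
the intuitionistic propositional calculus by means of an initial segment of
the Medvedev lattice}, Sibirsk. Mat. Zh. 29 (1988) 171--178.

\bibitem{Sorbi1990} A. Sorbi, \emph{Some remarks on the algebraic structure
of the Medvedev lattice}, J. Symbolic Logic 55 (1990) 831--853.

\bibitem{Sorbi} A. Sorbi, \emph{The Medvedev lattice of degrees of
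difficulty}, in: Computability, Enumerability, Unsolvability, London Math.
Soc. Lecture Notes 224, Cambridge University Press, 1996, 289--312.

\bibitem{SorbiTerwijn} A. Sorbi and S. A. Terwijn, \emph{Intermediate logics
and factors of the Medvedev lattice}, Ann. Pure Appl. Logic 155 (2008)
69--85.

\bibitem{Terwijn} S. A. Terwijn, \emph{On the structure of the Medvedev
lattice}, J. Symbolic Logic 73 (2008) 543--558; arXiv:math/0606529.

\end{thebibliography}

\end{document}
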